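\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\Ge}{\epsilon}
\newcommand{\Gd}{\delta}
\newcommand{\Gvf}{\varphi}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Kbb}{\mathbb{K}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\hatna}{\widehat{\nabla}}
\newcommand{\ol}{\overline}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

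\begin{document}

\title{The Flaherty-Keller formula to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the whole singular part of the elastic energy of a densely packed composite with hard inclusions. If the inclusions are smooth and touch at $\Ge=0$, then the energy is an explicit integral over the narrow regions plus a function which is $C^\infty$ up to $\Ge=0$. The integrand is the stiffness of the wedge formed by the two tangent planes. No convexity, symmetry or curvature condition is needed, the matrix may be anisotropic, and the dimension is arbitrary. In particular, the Flaherty-Keller formula, known with an error $O(1)$, is the first term of a complete expansion whose singular part we give in closed form. For convex inclusions with corners the same integral gives the energy up to a bounded error. We also prove a complete expansion for planar composites with holes.
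\end{abstract}

\section{Introduction}

The effective moduli of a composite blow up when hard inclusions approach each other, and the rate is decided in the narrow regions between them. The classical formulas give the leading term in the distance $\Ge$. This paper is about the terms which follow. We recall the work closest to ours, and refer to \cite[Section 10.10]{Milton} for the background.

Keller \cite{Keller} computed the leading term of the effective conductivity of a dense array by treating each narrow region as a collection of parallel plate condensers. Berlyand and Kolpakov \cite{BK} justified this approximation and extended it to irregular arrays. Flaherty and Keller \cite{FK} derived the corresponding formulas for elastic composites, both for hard inclusions and for holes.

Kang and Yu \cite{KY} proved the formula for hard inclusions by the primal-dual variational principle. The error is stated as $O(1)$ in the first arXiv version of their paper and, according to \cite{LL}, as $O(\Ge^{-1/4})$ in the published one. Li and Li \cite{LL} obtained the error $O(1)$ for ellipses and for the inclusions $|x|^m+|y|^m<r^m$. Li and Xu \cite{LX} treated $m$-convex inclusions without symmetry, and in three dimensions they expanded the energy as a logarithm plus a constant, with an error $O(\Ge^{1/8})$. For conductivity an expansion with a constant term is due to Li, Li and Yang \cite{LLY}. As far as we know, no formula for the elastic energy which goes beyond the constant term has been proved for inclusions of general shape.

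We show that all the singular terms are obtained at once if Keller's parallel plates are replaced by the wedge between the tangent planes. The stiffness of this wedge is a harmonic mean of the acoustic tensor of the matrix. The energy differs from the integral of this stiffness by a function which is infinitely differentiable up to $\Ge=0$ (Theorem \ref{thm:general}). The set where the inclusions touch is arbitrary, and the contact may be of infinite order. If the slopes of the boundaries are only of bounded variation, as for convex polygons, then the difference is still bounded. For the array of Flaherty and Keller we get every singular coefficient, and a closed formula for disks (Theorem \ref{thm:FK}). We also get complete expansions of the homogenized tensor of planar packings, for hard inclusions (Theorem \ref{thm:exp}) and for holes (Theorem \ref{thm:holes}). We do not compute the smooth part, which depends on the whole cell. An example shows that it need not be analytic.

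The proof has two steps. We first construct test functions which solve the equation up to any given power of the local width of the gap. We then show, by weighted energy estimates of Agmon's type \cite{Agmon}, that the error in the energy has as many bounded $\Ge$-derivatives as we wish. Expansions of solutions in thin ligaments go back to Maz'ya, Nazarov and Plamenevskii \cite{MNP1,MNP2}, and auxiliary functions of arbitrarily high order for the Lam\'e system were constructed by Dong, Li, Teng and Zhang \cite{DLTZ}. Our recursion is of the same kind as theirs. The difference is that we expand in the width alone and keep the slopes of the boundaries exact. This is why a single explicit term carries the whole singularity.

The exponents $1/2$ and $3/2$ which appear for holes were also found by Day, Snyder, Garboczi and Thorpe \cite{DSGT} from an analysis of the necks. Related recent work includes gradient estimates for nearly touching cavities \cite{LZ}, and asymptotics for the Laplace and Stokes equations near a sharp tip \cite{Roblet}.

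The results are stated in section \ref{sec:FK}. Section \ref{sec:var} contains the variational principle and the weighted estimates, and section \ref{sec:test} the test functions. The theorems are proved in section \ref{sec:proof}.

\section{The Flaherty-Keller formula and its extensions}\label{sec:FK}

Throughout, $0<\Ge\le\Ge_0$ with $\Ge_0$ small. A function of $\Ge$ is called \emph{smooth} if it extends to a $C^\infty$ function on the closed interval $[0,\Ge_0]$, and $F\equiv G$ means that $F-G$ is smooth. We write $F\lesssim G$ if $F\le CG$ with $C$ independent of $\Ge$. The symmetric gradient is denoted by $\hatna$. The elasticity tensor $\Cbb$ of the matrix has the usual symmetries and is positive definite on symmetric matrices.

\subsection{The rectangular array}\label{sec:rect}

We start from the setting of \cite{FK,KY}. Let $\Cbb$ be isotropic, with Lam\'e constants $\mu>0$ and $\lambda>-\mu$, and put
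$$
M_1=\lambda+2\mu,\quad M_2=\mu,\quad
\alpha_1=\frac1{4\pi}\Big(\frac1{M_2}+\frac1{M_1}\Big),\quad
\alpha_2=\frac1{4\pi}\Big(\frac1{M_2}-\frac1{M_1}\Big).
$$
Let $D$ be a fixed bounded convex domain, symmetric in both axes, with $\ol D\subset\{|y|<L_2\}$. Choose $L_1$ so that the lines $x=\pm L_1$ are at distance $\Ge/2$ from $D$, and let $Y=(-L_1,L_1)\times(-L_2,L_2)$. For $j=1,2$ let
\beq\label{Ej}
\Ecal_j=\min\Big\{\int_{Y\setminus\ol D}\Cbb\hatna v:\hatna v\ :\ v=0\text{ on }\p D,\ \ v=\pm\tfrac12e_j\text{ on }x=\pm L_1\Big\}.
\eeq
The effective extensional and shear moduli of \cite{FK,KY} are
$$
E_*=\frac{E}{\lambda+2\mu}\frac{L_1}{L_2}\Ecal_1,\qquad \mu_*=\frac{L_1}{L_2}\Ecal_2,
$$
where $E$ is Young's modulus of the matrix. The Flaherty-Keller formula reads $\Ecal_j=\pi M_j/\sqrt{\kappa_0\Ge}+O(1)$, where $\kappa_0>0$ is the curvature of $\p D$ on the $x$-axis.

Let $f(y)$ be the horizontal distance from $D$ to the line $x=L_1$ at height $y$, so that $f(0)=\Ge/2$. Fix $L$, less than half the height of $D$, with $f(L)>f(0)$. This is possible unless $D$ is a rectangle, a case which we exclude. With $\theta=\arctan f'(y)$, define
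\beq\label{Wj}
\Wcal_j=\frac1{4\pi}\int_{-L}^L\frac{\alpha_1\theta-(-1)^j\alpha_2\sin\theta\cos\theta}{\alpha_1^2\theta^2-\alpha_2^2\sin^2\theta}\,\frac{f'}{f}\,dy .
\eeq
Where $f'=0$ the integrand, with the factor $1/4\pi$, is given its limiting value $M_j/(2f)$.

\begin{theorem}\label{thm:FK}
\begin{itemize}
\item[(i)] For every such $D$ we have $\Ecal_j=\Wcal_j+O(1)$.
\item[(ii)] If $\p D$ is $C^\infty$, then $\Ecal_j\equiv\Wcal_j$.
\item[(iii)] Suppose in addition that $\kappa_0=f''(0)>0$. Use $z=\operatorname{sgn}(y)\sqrt{2f-\Ge}$ to write $\Wcal_j=\int H_j(z^2)(\Ge+z^2)^{-1}dz$, and extend $H_j$ to a $C^\infty$ function on $\Rbb$. Then $\Ecal_j\equiv\pi H_j(-\Ge)/\sqrt\Ge$. Thus $\Ecal_j$ has a complete expansion in powers of $\sqrt\Ge$. It begins with
\beq\label{three}
\Ecal_j=\frac{\pi M_j}{\sqrt{\kappa_0}}\Big(\frac1{\sqrt\Ge}+c_j\sqrt\Ge\Big)+b_j+O(\Ge),
\eeq
where $b_j$ is a constant and
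$$
c_j=\frac{f^{(4)}(0)}{8\kappa_0^2}-\kappa_0\beta_j,\qquad
\beta_j=\frac13\Big(\frac{M_{3-j}}{M_j}-\frac{(\lambda+\mu)^2}{4M_1M_2}\Big).
$$
\item[(iv)] If $D$ is a disk of radius $r$ and $\cosh\eta=1+\Ge/(2r)$, then
$$
\Ecal_j\equiv\frac{\alpha_1\eta-(-1)^j\alpha_2\sinh\eta\cosh\eta}{2(\alpha_1^2\eta^2-\alpha_2^2\sinh^2\eta)} .
$$
\end{itemize}
\end{theorem}

The integrand in \eqref{Wj} is $(M_j+O(f'^2))/(2f)$. So (i) gives Keller's integral $M_j\int dy/(2f)$ up to $O(1)$ whenever $\int f'^2/f$ is bounded, which includes the shapes of \cite{LL}. For a rhombus, (i) gives an explicit multiple of $\log(1/\Ge)$ up to $O(1)$.

\begin{remark}
The term $b_j$ is really present. If $L_2$ is increased, then the minimizer in the larger cell restricts to a competitor in the smaller one. The two added strips carry an energy which is bounded below independently of $\Ge$, since no rigid motion takes both values $\pm e_j/2$ on their ends. As $\Wcal_j$ does not depend on $L_2$, the constant $b_j$ is strictly increasing in $L_2$. In particular it is not determined by the geometry of the gap.
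\end{remark}

\subsection{General packings}\label{sec:general}

Let $d\ge2$ and let $Y$ be a flat torus or a rectangular box of dimension $d$. The tensor $\Cbb$ is constant in space. It may be anisotropic and may depend smoothly on $\Ge$. Let $D_i^0$ be finitely many disjoint Lipschitz subdomains of $Y$. The inclusions are $D_i=\Phi_i^\Ge(D_i^0)$, where $\Phi_i^\Ge$, $0\le\Ge\le\Ge_0$, is a smooth family of diffeomorphisms of $\ol Y$ which preserve its faces, and $\Phi_i^0$ is the identity. We assume that the closures $\ol{D_i}$ are disjoint for $\Ge>0$, and write $\Omega=Y\setminus\bigcup\ol{D_i}$. The \emph{contact set} $K$ consists of the points which belong to at least two of the sets $\ol{D_i^0}$. We assume that $K$ does not meet $\p Y$.

Given $C^\infty$ vector fields $\psi_i(X,\Ge)$ on $\ol Y\times[0,\Ge_0]$, let
\beq\label{Edef}
\Ecal=\min\Big\{\int_Y\Cbb\hatna u:\hatna u\ :\ u\in H^1(Y),\ u=\psi_i\text{ in }D_i\text{ for all }i\Big\}.
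\eeq
We make one of two assumptions on the boundaries.

\medskip
\noindent{\bf (S)} The boundaries $\p D_i^0$ are $C^\infty$ near $K$.
\medskip

In this case $K$ has a neighborhood $O$ which is a finite union of open sets with disjoint closures, each closure meeting exactly two inclusions. In each of these sets we call the two inclusions $D_-$ and $D_+$, and their data $\psi_-$ and $\psi_+$. Choose $C^\infty$ defining functions $\rho_\pm(X,\Ge)$ near $\ol O$, with $D_\pm=\{\rho_\pm<0\}$ and nonvanishing gradients, and put
$$
n_-=\nabla\rho_-,\qquad n_+=-\nabla\rho_+ .
$$
We require that $n_-=n_+$ on $K$ when $\Ge=0$. After shrinking $O$ and $\Ge_0$, the segment from $n_-$ to $n_+$ avoids $0$. One admissible choice is given by the signed distances. Another is available if, in Cartesian coordinates $X=(x,y)\in\Rbb\times\Rbb^{d-1}$,
\beq\label{graph}
D_-=\{x<g_-(y,\Ge)\},\qquad D_+=\{x>g_+(y,\Ge)\}.
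\eeq
We then take $\rho_-=x-g_-$ and $\rho_+=g_+-x$, so that $n_\pm=(1,-\nabla g_\pm)$.

\medskip
\noindent{\bf (BV)} $K$ is covered by a finite union $O$ of cylinders $(x_0,x_1)\times B$ with disjoint closures, where $B$ is a ball and each cylinder has its own Cartesian coordinates. Each closed cylinder meets exactly two inclusions, which have the form \eqref{graph}. The functions $g_\pm$ take values in a fixed compact subinterval of $(x_0,x_1)$, and $\nabla g_\pm$ are bounded in $L^\infty(B)$ and in $BV(B)$, uniformly in $\Ge$.
\medskip

The bound in $BV(B)$ is automatic for uniformly Lipschitz convex or concave functions.

The acoustic tensor is the positive definite matrix defined for $n\ne0$ by $\Abb(n)b=\Cbb(b\otimes n)\,n$. We define the \emph{wedge stiffness} as its harmonic mean along a segment:
\beq\label{Kdef}
\Kbb=\Big(\int_0^1\Abb\big((1-t)n_-+tn_+\big)^{-1}dt\Big)^{-1}.
\eeq
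Fix $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$ and $\chi=1$ near $K$. Let $J=\psi_+-\psi_-$ and
\beq\label{Wdef}
\Wcal=\int_{O\cap\p D_-}\chi\,\frac{\Kbb J\cdot J}{\rho_+}\,\frac{dS}{|\nabla\rho_-|}.
\eeq
In the coordinates \eqref{graph} this is $\int\chi\,\Kbb J\cdot J\,(g_+-g_-)^{-1}dy$, where $\chi$ and $J$ are evaluated at $(g_-,y)$. The following is our main result.

\begin{theorem}\label{thm:general}
If {\rm(S)} holds, then $\Ecal\equiv\Wcal$. If {\rm(BV)} holds, then $\Ecal=\Wcal+O(1)$.
\end{theorem}

A torus whose lattice $A_\Ge\Lambda$ depends smoothly on $\Ge$ is covered too. Indeed, the substitution $X=A_\Ge X'$, $u=A_\Ge^{-T}u'$ fixes the lattice, replaces $\Cbb$ by another elasticity tensor, and changes neither $\Ecal$ nor $\Wcal$.

\subsection{Homogenized tensors}

We say that the contacts are \emph{nondegenerate} if (S) holds, $K$ is finite, and $\Gd=g_+-g_-$ satisfies $\p_\Ge\Gd>0$ and $\nabla_y^2\Gd>0$ at each point of $K$ when $\Ge=0$.

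Consider a periodic array of bounded connected inclusions in $\Rbb^d$, and let $Y$ be the period torus. Passing to a multiple of the lattice does not change the effective tensors, so we may assume that no inclusion touches its own translates. For hard inclusions which are free to move, the homogenized tensor is defined on symmetric matrices $\xi$ by
$$
\Cbb_*\xi:\xi=\frac1{|Y|}\min\Big\{\int_Y\Cbb(\xi+\hatna u):(\xi+\hatna u)\ :\ u\in H^1(Y),\ \xi+\hatna u=0\text{ in }\textstyle\bigcup D_i\Big\}.
$$
Expanding the square, we get
\beq\label{network}
\Cbb_*\xi:\xi=\Cbb\xi:\xi+|Y|^{-1}\min_{r}\Ecal,\qquad \psi_i=r_i-\xi X\ \text{ near }\ol{D_i},
\eeq
where the $r_i$ range over rigid motions. So Theorem \ref{thm:general} gives a finite network for $\Cbb_*$ whose coefficients are explicit up to smooth functions.

\begin{theorem}\label{thm:exp}
If the contacts are nondegenerate, then there is a smooth function $A$ such that
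$$
\Ecal\equiv\Ge^{(d-3)/2}A(\Ge)\quad(d\text{ even}),\qquad
\Ecal\equiv\Ge^{(d-3)/2}A(\Ge)\log\Ge\quad(d\text{ odd}).
$$
For a periodic array in the plane, $\sqrt\Ge\,\Cbb_*$ is a $C^\infty$ function of $\sqrt\Ge\in[0,\sqrt{\Ge_0}]$.
\end{theorem}

Now let $d=2$ and let the $D_i$ be holes. The effective compliance $\Sbb_*$ is defined by
\beq\label{Sdef}
\Sbb_*\tau:\tau=\frac1{|Y|}\min\int_Y\Cbb^{-1}\sigma:\sigma,
\eeq
where $\sigma$ ranges over the symmetric, divergence free $L^2$ fields on the torus which have mean $\tau$ and vanish in the holes.

\begin{theorem}\label{thm:holes}
If the contacts are nondegenerate, then $\Ge^{5/2}\Sbb_*$ is a $C^\infty$ function of $\sqrt\Ge\in[0,\sqrt{\Ge_0}]$. Suppose that the matrix and the array of holes are as in Theorem \ref{thm:FK}(iii), and let $E'=4\mu(\lambda+\mu)/(\lambda+2\mu)$. Then there are smooth functions $A_1,A_2$ with $A_1(0)=A_2(0)=1$ such that
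\begin{align*}
\Sbb_*\tau:\tau&\equiv\frac{L_1}{L_2}\,\frac{\pi A_1(\Ge)}{E'(\kappa_0\Ge)^{1/2}}&&\text{for }\tau=e_2\otimes e_2,\\
\Sbb_*\tau:\tau&\equiv\frac{L_1}{L_2}\,\frac{3\pi A_2(\Ge)}{2E'(\kappa_0\Ge)^{3/2}}&&\text{for }\tau=e_1\otimes e_2+e_2\otimes e_1 .
\end{align*}
\end{theorem}

These two quantities are the reciprocals of the effective Young's modulus in the direction of the ligaments and of the effective shear modulus.

\section{Variational principle and weighted estimates}\label{sec:var}

We treat hard inclusions and holes together, as problems of order $2m$. For $m=1$ let $Q(u,v)=\Cbb\hatna u:\hatna v$. For $m=2$ and $d=2$ the functions are scalar, and $Q(u,v)=\Cbb^{-1}\cof\nabla^2u:\cof\nabla^2v$. Put
$$
a(u,v)=\int_YQ(u,v),\qquad V=\{\Gvf\in H^m(Y):\Gvf=0\text{ in }\textstyle\bigcup D_i\}.
$$
A function $u\in H^m(Y)$ is \emph{admissible} if $u=\psi_i$ in $D_i$ for all $i$, and $\Ecal$ denotes the minimum of $a(u,u)$ over admissible functions. All functions in $V$ vanish on a fixed ball. So the inequalities of Korn and Poincar\'e on the fixed domain $Y$ give
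\beq\label{korn}
\|\Gvf\|_{H^m(Y)}^2\lesssim a(\Gvf,\Gvf),\qquad\Gvf\in V.
\eeq

\begin{lemma}\label{lem:var}
Let $u$ be admissible, and let $w\in V$ solve $a(w,\Gvf)=a(u,\Gvf)$ for all $\Gvf\in V$. Then $\Ecal=a(u,u)-\Dcal$, where $\Dcal=a(w,w)=a(u,w)$.
\end{lemma}

\begin{proof}
The function $u-w$ is admissible and $a$-orthogonal to $V$, so it is the minimizer. Its energy is $a(u,u)-2a(u,w)+a(w,w)$.
\end{proof}

In the rest of this section and in the next one we assume (S). Our aim here is to bound the $\Ge$-derivatives of the defect $\Dcal$. We first fix some notation.

Let $\Gd=\rho_-+\rho_+$ in $O$ and $\Gd=1$ elsewhere. On the compact set $\{(X,\Ge)\in\ol O\times[0,\Ge_0]:\rho_\pm\ge0\}$ the function $\Gd$ vanishes exactly on $K\times\{0\}$, and $\nabla\Gd=n_--n_+$ vanishes there too. Hence
\beq\label{slope}
\sup\{|\nabla\Gd|:X\in\Omega,\ 0<\Ge\le\Ge_0,\ \Gd<h\}\to0\quad\text{as }h\to0.
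\eeq
Let $S^k$ be the class of functions $F(X,\Ge)$, of class $C^\infty$ for $X\in\ol\Omega$ and $\Ge>0$, such that $|\p_{X,\Ge}^\alpha F|\lesssim\Gd^{k-|\alpha|}$ for all $\alpha$.

A \emph{profile} is a $C^\infty$ function $U(X,\Ge,t)$ on $\ol O\times[0,\Ge_0]\times[0,1]$. It defines the function
$$
U^\sharp(X,\Ge)=U(X,\Ge,\rho_-/\Gd),\qquad X\in\ol\Omega\cap O.
$$
Thus $t=0$ corresponds to $\p D_-$ and $t=1$ to $\p D_+$. In the coordinates \eqref{graph}, $\rho_-/\Gd$ is Keller's test function. Let $N=(1-t)n_-+tn_+$. Then $\p_tN=-\nabla\Gd$ and $\nabla(\rho_-/\Gd)=N^\sharp/\Gd$, so
\beq\label{chain}
\nabla(\Gd^kU^\sharp)=\Gd^{k-1}\big(\p_tU\otimes N+kU\otimes\nabla\Gd+\Gd\nabla_XU\big)^\sharp .
\eeq
A similar formula holds for $\p_\Ge$. In particular $\Gd^kU^\sharp$ satisfies the estimates of $S^k$ in $O$.

The sets $\ol{D_i^0}\cap\supp(1-\chi)$ are compact and disjoint. Choose a $C^\infty$ partition of unity $\widetilde\vartheta_i(X)$ on $\ol Y$ with $\widetilde\vartheta_i=1$ near the $i$-th of them. Let $\vartheta(t)$ be a $C^\infty$ function, equal to $0$ for $t\le1/3$ and to $1$ for $t\ge2/3$. In $O$ assign the function $\vartheta^\sharp$ to $D_+$, the function $1-\vartheta^\sharp$ to $D_-$, and $0$ to the other inclusions, extending these functions by constants into $D_\pm$. Let $\vartheta_i$ be $\chi$ times the function assigned to $D_i$, plus $(1-\chi)\widetilde\vartheta_i$. For $\Ge>0$ the $\vartheta_i$ are $C^\infty$ on $\ol Y$, and
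\beq\label{partition}
\vartheta_i\in S^0,\qquad \vartheta_i=1\ \text{ in }D_i,\qquad\vartheta_i=0\ \text{ in }D_j\ \ (j\ne i).
\eeq

For $k\in\Rbb$ define
$$
\|\Gvf\|_k=\sum_{j=0}^m\|\Gd^{j-m-k}\nabla^j\Gvf\|_{L^2(\Omega)} .
$$
Near $K$ we have $\operatorname{dist}(X,D_-)\lesssim\rho_-\le\Gd$. So Hardy's inequality at the smooth boundary $\p D_-$ and \eqref{korn} yield
\beq\label{hardy}
\|\Gvf\|_0^2\lesssim a(\Gvf,\Gvf),\qquad\Gvf\in V.
\eeq

\begin{lemma}\label{lem:weight}
Let $k\in\Rbb$. If $w\in V$ and $|a(w,\Gvf)|\lesssim\|\Gvf\|_{-k}$ for all $\Gvf\in V$, then $\|w\|_k\lesssim1$.
\end{lemma}

\begin{proof}
Let $H$ be a nondecreasing $C^\infty$ function with $H(s)=s$ for $s\le1/2$ and $H(s)=1$ for $s\ge1$. For small $h>0$ the weight $\omega=hH(\Gd/h)$ is positive and $C^\infty$ on $\ol\Omega$. It is constant where $\Gd\ge h$, and $\omega/\Gd$ lies between two positive absolute constants where $\Gd<h$. By \eqref{slope},
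$$
|\nabla^j\omega^{\pm k}|\le o(1)\,\omega^{\pm k}\Gd^{-j},\qquad j=1,2,
$$
where $o(1)\to0$ as $h\to0$, uniformly in $\Ge$. Put $z=\omega^{-k}w\in V$. Leibniz's rule gives
$$
|a(\omega^kz,\omega^{-k}z)-a(z,z)|\le o(1)\|z\|_0^2 .
$$
Fix $h$ so small that the right side is absorbed by \eqref{hardy}. Now $\omega$ is comparable to $\Gd$ in all of $\Omega$, and
$$
\|z\|_0^2\lesssim a(w,\omega^{-k}z)\lesssim\|\omega^{-k}z\|_{-k}\lesssim\|z\|_0 .
$$
Hence $\|w\|_k\lesssim\|z\|_0\lesssim1$.
\end{proof}

To differentiate in $\Ge$ we follow the moving domain. Let $\zeta_i=\p_\Ge\Phi_i^\Ge\circ(\Phi_i^\Ge)^{-1}$, and put
$$
\zeta=\sum\vartheta_i\zeta_i\in S^0,\qquad Z=\p_\Ge+\zeta\cdot\nabla .
$$
The field $\zeta$ is tangent to the faces of $Y$ and equals $\zeta_i$ on $\ol{D_i}$. So the flow of $Z$ carries the configuration at $\Ge>0$ onto the one at $\Ge+s$, and
\beq\label{transport}
\frac{d}{d\Ge}\int_\Omega F=\int_\Omega\big(ZF+F\,\nabla\cdot\zeta\big).
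\eeq
The operator $Z+\nabla\cdot\zeta$ maps $S^k$ into $S^{k-1}$. In particular, $\int_\Omega F$ is smooth if $F$ belongs to every $S^k$.

\begin{prop}\label{prop:defect}
Let $k\ge0$ be an integer. Let $u$ be a family of admissible functions such that
\beq\label{residual}
a(u,\Gvf)=\sum_{|\alpha|\le m}\int_\Omega F_\alpha\cdot\p^\alpha\Gvf\quad\text{for all }\Gvf\in V,\qquad\text{with }F_\alpha\in S^k .
\eeq
Then the derivatives of $\Dcal$ of order at most $k$ are bounded on $(0,\Ge_0]$.
\end{prop}

\begin{proof}
Fix $\Ge>0$, and let $\Phi_s$ be the diffeomorphism of $\ol Y$ given by the flow of $Z$ from $\Ge$ to $\Ge+s$. The map $\Gvf\mapsto\Gvf_s=\Gvf\circ\Phi_s^{-1}$ identifies $V$ with the corresponding space at $\Ge+s$. Let $a_s(\Gvf,\Gvf')$ and $\ell_s(\Gvf)$ be the values of $a(\Gvf_s,\Gvf_s')$ and $a(u,\Gvf_s)$ at the parameter $\Ge+s$. After the change of variables $\Phi_s$, these are forms on $V$ whose coefficients are $C^\infty$ in $(X,s)$. So the solution $w(s)\in V$ of $a_s(w(s),\cdot)=\ell_s$ is $C^\infty$ in $s$, and $\Dcal(\Ge+s)=\ell_s(w(s))$. A superscript $(j)$ will denote the $j$-th derivative at $s=0$.

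Since $Z\Gvf_s=0$, we have
$$
Z\p^\alpha\Gvf_s=[Z,\p^\alpha]\Gvf_s=\sum_{|\beta|\le|\alpha|}c_{\alpha\beta}\p^\beta\Gvf_s,\qquad c_{\alpha\beta}\in S^{|\beta|-|\alpha|-1}.
$$
We apply this identity and \eqref{transport} $j$ times. We find that $a^{(j)}(\Gvf,\Gvf')$ is a sum of terms $\int_\Omega c\,\p^\alpha\Gvf\,\p^\beta\Gvf'$ with $|\alpha|,|\beta|\le m$ and $c\in S^{|\alpha|+|\beta|-2m-j}$. Likewise $\ell^{(j)}(\Gvf)$ is a sum of terms $\int_\Omega c\,\p^\alpha\Gvf$ with $|\alpha|\le m$ and $c\in S^{|\alpha|-m+k-j}$. (The computation is made for smooth $\Gvf,\Gvf'$ and extends by density.) Therefore, for every $l\in\Rbb$,
\beq\label{forms}
|a^{(j)}(\Gvf,\Gvf')|\lesssim\|\Gvf\|_{l+j}\|\Gvf'\|_{-l},\qquad|\ell^{(j)}(\Gvf)|\lesssim\|\Gvf\|_{j-k},
\eeq
with constants independent of $\Ge$.

We claim that $\|w^{(j)}\|_{k-j}\lesssim1$ for $0\le j\le k$. Differentiating the equation for $w(s)$ gives
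$$
a(w^{(j)},\Gvf)=\ell^{(j)}(\Gvf)-\sum_{i<j}\binom ji a^{(j-i)}(w^{(i)},\Gvf).
$$
If the claim holds for $i<j$, then \eqref{forms} with $l=k-j$ bounds the right side by $C\|\Gvf\|_{j-k}$. Lemma \ref{lem:weight} then proves the claim for $j$. Finally, for $j\le k$,
$$
|\Dcal^{(j)}|\le\sum_{i\le j}\binom ji|\ell^{(j-i)}(w^{(i)})|\lesssim\sum_{i\le j}\|w^{(i)}\|_{j-i-k}\lesssim\sum_{i\le j}\|w^{(i)}\|_{k-i}\lesssim1,
$$
because $\Gd$ is bounded above.
\end{proof}

\section{Test functions}\label{sec:test}

Let $\Pcal$ be the operator of order $2m$ associated with $a$. For $m=1$ it is $-\nabla\cdot\Cbb\hatna$. Applying \eqref{chain} $2m$ times, we obtain
\beq\label{indicial}
\Pcal(\Gd^kU^\sharp)=\Gd^{k-2m}(P_kU+\Gd R_kU)^\sharp .
\eeq
Here $R_k$ is a differential operator in $(X,t)$ and $P_k$ is an ordinary differential operator of order $2m$ in $t$, and the coefficients of both are profiles. The operator $P_k$ is obtained by omitting the term $\Gd\nabla_XU$ in \eqref{chain} at every step.

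At points of $K\times\{0\}$ we have $\nabla\Gd=0$ and $N=n_-$. There $P_k$ is $(-1)^m\p_t^{2m}$ times the principal symbol of $\Pcal$ at $n_-$, which is positive definite. So the boundary value problem
\beq\label{ode}
P_kG=F,\qquad\p_t^jG=0\ \text{ at }t=0,1\quad(0\le j<m)
\eeq
is uniquely solvable at these points. By continuity it is uniquely solvable for $(X,\Ge)$ in a neighborhood $\mathcal N_k$ of $K\times\{0\}$, and the solution is $C^\infty$ in all variables if $F$ is.

For $m=1$ and $k=0$ the equation can be integrated. Put $\Sigma=\Cbb(\p_tU\otimes N)$. Since $\p_tN=-\nabla\Gd$,
\beq\label{P0}
P_0U=-(\p_t\Sigma\,N-\Sigma\,\nabla\Gd)=-\p_t(\Sigma N)=-\p_t\big(\Abb(N)\p_tU\big).
\eeq
Hence the solution of $P_0U=0$ which equals $\psi_-$ at $t=0$ and $\psi_+$ at $t=1$ is $U=\psi_-+TJ$, where
\beq\label{Tdef}
T(t)=\int_0^t\Abb\big((1-s)n_-+sn_+\big)^{-1}ds\ \Kbb .
\eeq
It satisfies $\Abb(N)\p_tU=\Kbb J$. If $\rho_\pm$ are affine and $\psi_\pm$ are constant, then $U^\sharp$ is an exact solution in the wedge between two half spaces. For $m=1$ our first test function is
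\beq\label{u1}
u_1=\chi(\psi_-+TJ)^\sharp+(1-\chi)\sum\widetilde\vartheta_i\psi_i\quad\text{in }\Omega,\qquad u_1=\psi_i\quad\text{in }D_i .
\eeq
For $m=2$ we start from $u_0=\sum\vartheta_i\psi_i$.

\begin{lemma}\label{lem:test}
There are admissible functions $u_k\in S^0$, $k\ge2-m$, beginning with the one just defined, and profiles $U_k,F_k,G_k$ such that in $\Omega\cap O$
$$
u_k=U_k^\sharp,\qquad\Pcal u_k=\Gd^{k-2m}F_k^\sharp,\qquad u_{k+1}-u_k=\Gd^kG_k^\sharp .
$$
Each $G_k$ vanishes for $X$ outside a compact subset of $O$, and $u_{k+1}=u_k$ outside $O$.
\end{lemma}

\begin{proof}
If a profile $F$ vanishes for $(X,\Ge)$ near $K\times\{0\}$, then $\Gd$ is bounded below on the part of its support where $\rho_\pm\ge0$. So $F^\sharp=\Gd\widetilde F^\sharp$ for some profile $\widetilde F$. Together with \eqref{indicial} and \eqref{P0}, this proves the assertion on $\Pcal u_k$ for the first function.

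Suppose that $u_k$ has been constructed. Choose a cutoff function $\chi_k(X,\Ge)$, compactly supported in $\mathcal N_k\cap(O\times[0,\Ge_0])$ and equal to $1$ near $K\times\{0\}$. Let $G_k$ solve \eqref{ode} with right side $-\chi_kF_k$. By the boundary conditions, $\Gd^kG_k^\sharp$ extended by zero belongs to $V$. So $u_{k+1}=u_k+\Gd^kG_k^\sharp$ is admissible, and
$$
\Pcal u_{k+1}=\Gd^{k-2m}\big((1-\chi_k)F_k+\Gd R_kG_k\big)^\sharp=\Gd^{k+1-2m}F_{k+1}^\sharp
$$
by the observation made at the start of the proof.
\end{proof}

The neighborhoods $\mathcal N_k$ may shrink as $k$ grows, but $\Ge_0$ does not have to be decreased. The next lemma explains why the higher corrections do not affect the singular part of the energy.

\begin{lemma}\label{lem:coarea}
If a profile $U$ vanishes for $X$ outside a compact subset of $O$, then $\int_\Omega\Gd^{-1}U^\sharp\equiv0$.
\end{lemma}

\begin{proof}
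For $0<t<1$ let $\Gamma_{t,\Ge}=\{X\in O:(1-t)\rho_-=t\rho_+\}$. Since $\rho_-$ and $\rho_+$ are never both nonpositive for $\Ge>0$, this is the level set $\{\rho_-/\Gd=t\}$ in $\Omega\cap O$. We have $|\nabla(\rho_-/\Gd)|=|N^\sharp|/\Gd$, so the coarea formula gives
$$
\int_\Omega\Gd^{-1}U^\sharp=\int_0^1\int_{\Gamma_{t,\Ge}}\frac{U(X,\Ge,t)}{|N|}\,dS\,dt .
$$
The gradient of $(1-t)\rho_--t\rho_+$ is $N\ne0$. Hence $\Gamma_{t,\Ge}$ is a $C^\infty$ family of hypersurfaces for $(t,\Ge)\in[0,1]\times[0,\Ge_0]$, and the right side is smooth.
\end{proof}

\begin{prop}\label{prop:main}
With $u=u_{2m-1}$ we have $\Ecal\equiv\int_\Omega\chi\,Q(u,u)$.
\end{prop}

\begin{proof}
Let $k\ge2m$. For $\Gvf\in V$, integration by parts gives
$$
a(u_k,\Gvf)=\int_\Omega\chi\,\Pcal u_k\cdot\Gvf+a\big(u_k,(1-\chi)\Gvf\big).
$$
Here $\chi\Pcal u_k\in S^{k-2m}$. The coefficients of the last term vanish near $K$, so they belong to every class $S^l$. By Lemma \ref{lem:var} and Proposition \ref{prop:defect}, $\Ecal-a(u_k,u_k)$ has bounded derivatives up to order $k-2m$.

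Next, $u_k-u=\Gd^{2m-1}G^\sharp$ for a profile $G$ with compact support in $O$. By \eqref{chain}, the derivatives of order $m$ of $u_k-u$ have the form $\Gd^{m-1}U^\sharp$, and those of $u_k+u$ have the form $\Gd^{-m}U^\sharp$. So Lemma \ref{lem:coarea} gives
$$
a(u_k,u_k)-a(u,u)=a(u_k-u,u_k+u)\equiv0 .
$$
As $k$ is arbitrary, every derivative of $\Ecal-a(u,u)$ is bounded on $(0,\Ge_0]$. This means that $\Ecal\equiv a(u,u)$.

The integrals $\int_{D_i}Q(\psi_i,\psi_i)$ are smooth, by the change of variables $\Phi_i^\Ge$. The integral $\int_\Omega(1-\chi)Q(u,u)$ is smooth by \eqref{transport}. This completes the proof.
\end{proof}

\section{Proofs of the theorems}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:general} under (S)}

Let $u=u_1$ and $\sigma=\Cbb\hatna u$. Both $\sigma$ and $\nabla\cdot\sigma$ have the form $\Gd^{-1}U^\sharp$ in $\Omega\cap O$, by \eqref{chain} and Lemma \ref{lem:test}. Proposition \ref{prop:main} and Lemma \ref{lem:coarea} therefore give
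$$
\Ecal\equiv\int_\Omega\chi\,\sigma:\nabla u\equiv\int_\Omega\chi\,\sigma:\nabla(u-\psi_+).
$$
We integrate by parts. The volume term $-\int_\Omega\nabla\cdot(\chi\sigma)\cdot(u-\psi_+)$ is smooth by Lemma \ref{lem:coarea}. The function $u-\psi_+$ vanishes on $\p D_+$. It equals $-J$ on $\p D_-$, where the outward normal of $\Omega$ is $-n_-/|n_-|$. So
$$
\Ecal\equiv\int_{O\cap\p D_-}\chi\,\sigma n_-\cdot J\,\frac{dS}{|n_-|}.
$$
On $\p D_-$ we have $t=0$, $N=n_-$ and $\Gd=\rho_+$. By \eqref{chain} and \eqref{Tdef}, $\sigma n_-$ differs there from $\Kbb J/\rho_+$ by a function which is $C^\infty$ in $(X,\Ge)$ up to $\Ge=0$. Hence $\Ecal\equiv\Wcal$. \qed

\subsection{Proof of Theorem \ref{thm:general} under (BV)}

We use the function \eqref{u1} again, after averaging the slopes at the scale of the local width. In each cylinder let $\Gd=g_+-g_-$ and $q=(\nabla g_-,\nabla g_+)$. Take a ball $B'\Subset B$ which contains the projection of $\supp\chi$, and a standard mollifier $\varsigma$ supported in the unit ball of $\Rbb^{d-1}$. Define
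$$
p(y)=\int\varsigma(z)\,q\big(y+c\,\Gd(y)z\big)\,dz,\qquad y\in B',
$$
where $c>0$ is so small that $c|\nabla\Gd|\le1/2$ and $2c\Gd<\operatorname{dist}(B',\p B)$. Then $|p|\lesssim1$. Moving the variable $y$ into the kernel and differentiating, we also get $\Gd|\nabla p|\lesssim1$. We claim that
\beq\label{ebound}
e:=1+|\nabla p|+\frac{|p-q|}{\Gd}\quad\text{satisfies}\quad\Gd e\lesssim1,\qquad\int_{B'}e\,dy\lesssim1 .
\eeq
Only the integral needs proof. If $q$ is smooth, then
$$
|\nabla p(y)|\lesssim\int\varsigma(z)|\nabla q|(y+c\Gd z)\,dz,\qquad
\frac{|p-q|(y)}{\Gd(y)}\lesssim\int_0^1\!\!\int\varsigma(z)|\nabla q|(y+sc\Gd z)\,dz\,ds .
$$
The maps $y\mapsto y+sc\Gd(y)z$ are bi-Lipschitz with constant at most $2$. So the integrals of both expressions over $B'$ are bounded by a constant times the total variation of $q$. The general case follows by mollifying $q$ with $\Ge$ fixed.

Now compute $n_\pm$, $N$, $\Kbb$ and $T$ with $p$ in place of $q$. Keep $t=(x-g_-)/\Gd$, and define $u$ by \eqref{u1}. This is an admissible Lipschitz function. In the gap over $B'$ put
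$$
G=\Gd^{-1}\big(\Abb(N)^{-1}\Kbb J\big)\otimes N,\qquad\Sigma=\Gd\,\Cbb G,
$$
and set $e=1$ in the rest of $\Omega$. In the gap we have
$$
\nabla t=N/\Gd+O(e),\qquad\nabla\Gd=-\p_tN+O(\Gd e).
$$
The first relation shows that $\nabla u=\chi G+O(e)$. Since $\Sigma N=\Kbb J$ has no explicit dependence on $t$, the computation \eqref{P0} gives
$$
\nabla\cdot(\Cbb G)=\Gd^{-2}\p_t(\Sigma N)+O(e/\Gd)=O(e/\Gd).
$$
By \eqref{ebound}, the integrals of $e/\Gd$ and $e^2$ over the gap are bounded.

It follows that $a(u,u)=\int_\Omega\chi\,\Cbb G:G+O(1)$, because $\Gd$ is bounded below where $\chi^2\ne\chi$. Freezing $\chi$ and $J$ at $x=g_-$ and using \eqref{Kdef}, we get
$$
\int_{g_-}^{g_+}\chi\,\Cbb G:G\,dx=\frac\chi\Gd\int_0^1\Abb(N)^{-1}\Kbb J\cdot\Kbb J\,dt+O(1)=\frac\chi\Gd\,\Kbb J\cdot J+O(1).
$$
Replacing $p$ by $q$ in $\Kbb$ costs $O(e)$. Hence $a(u,u)=\Wcal+O(1)$.

Let $\Gvf\in V$. Poincar\'e's inequality in $x$ gives $\|\Gvf/\Gd\|_{L^2}\le\|\p_x\Gvf\|_{L^2}$ in the gap. So, by \eqref{korn},
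$$
|a(u,\Gvf)|\lesssim\int_\Omega|\nabla\cdot(\chi\Cbb G)|\,|\Gvf|+\int_\Omega e|\nabla\Gvf|\lesssim\|e\|_{L^2(\Omega)}\|\nabla\Gvf\|_{L^2}\lesssim a(\Gvf,\Gvf)^{1/2}.
$$
Taking $\Gvf=w$ in Lemma \ref{lem:var}, we obtain $\Dcal\lesssim1$. Thus $\Ecal=\Wcal+O(1)$. \qed

\subsection{Proof of Theorem \ref{thm:exp}}

\begin{lemma}\label{lem:int}
Let $\Gd(y,\Ge)$ be the width at a nondegenerate contact, and let $G(y,\Ge)$ be a $C^\infty$ function supported near the contact. Then $\int G\,\Gd^{-1}dy$ has the form asserted for $\Ecal$ in Theorem \ref{thm:exp}. If $d=2$, then $\int G\,\Gd^{-3}dy\equiv\Ge^{-5/2}A(\Ge)$ for a smooth function $A$.
\end{lemma}

\begin{proof}
By the Morse lemma with a parameter there are coordinates $z$ in which $\Gd=\gamma(\Ge)+|z|^2$, and $\gamma(\Ge)/\Ge$ is smooth and positive. The integral over the unit sphere of a $C^\infty$ function of $rz$ is even in $r$, hence a $C^\infty$ function of $r^2$ \cite{Whitney}. So
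$$
\int\frac{G}{\Gd}\,dy=\int_0^R\frac{H(r^2,\Ge)\,r^{d-2}}{\gamma+r^2}\,dr,
$$
where $H$ may be extended to a $C^\infty$ function on $\Rbb\times[0,\Ge_0]$. Write $d-2=2l+b$ with $b\in\{0,1\}$. Then
$$
r^{2l}H(r^2,\Ge)=(-\gamma)^lH(-\gamma,\Ge)+(\gamma+r^2)\widetilde H(r^2,\gamma,\Ge)
$$
with $\widetilde H$ of class $C^\infty$. Up to $C^\infty$ functions of $\gamma\ge0$,
$$
\int_0^R\frac{dr}{\gamma+r^2}=\frac{\pi}{2\sqrt\gamma},\qquad\int_0^R\frac{r\,dr}{\gamma+r^2}=-\frac12\log\gamma .
$$
This proves the first assertion. The computation holds with $\gamma$ and $\Ge$ as independent variables, and two differentiations in $\gamma$ give the second one.
\end{proof}

The expansion of $\Ecal$ follows from Theorem \ref{thm:general} and Lemma \ref{lem:int}.

Let $d=2$ and $s=\sqrt\Ge$. In \eqref{network}, $\Ecal$ is a quadratic form in the finitely many variables $(\xi,r)$. By polarization its coefficients belong to $s^{-1}C^\infty$, where $C^\infty$ now refers to the variable $s$. A common translation of all inclusions does not change $\Ecal$, so we restrict $r$ to a complement of these translations. For $\xi=0$, Korn's inequality on the torus then gives $|r|^2\lesssim\Ecal$.

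The determinant of the $r$-block is thus bounded below, and it is a $C^\infty$ function divided by a power of $s$. Hence it is a power of $s$ times a nonvanishing $C^\infty$ function. By Cramer's rule, $\min_r\Ecal$ is a $C^\infty$ function divided by a power of $s$. Taking $r=0$ shows that it is $O(s^{-1})$. So it belongs to $s^{-1}C^\infty$. \qed

\subsection{Proof of Theorem \ref{thm:FK}}

Enlarge $Y$ in the $x$-direction to a fixed box, and regard its parts $\{\pm x>L_1\}$ as two more inclusions, with data $\pm e_j/2$. They are moved by horizontal diffeomorphisms. Then \eqref{Ej} is an instance of \eqref{Edef}. Condition (BV) holds by convexity, and (S) holds if $\p D$ is $C^\infty$.

We compute $\Kbb$ for an isotropic matrix in the plane. For $n=(\cos\phi,-\sin\phi)$ we have
$$
\Abb(n)^{-1}=2\pi(\alpha_1I-\alpha_2S_\phi),\qquad
S_\phi=\begin{bmatrix}\cos2\phi&-\sin2\phi\\-\sin2\phi&-\cos2\phi\end{bmatrix}.
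$$
Let $\theta_\pm=\arctan g_\pm'$, $\Theta=\theta_+-\theta_-$ and $\bar\theta=(\theta_++\theta_-)/2$. Substitute $(1-t)g_-'+tg_+'=\tan\phi$ in \eqref{Kdef}. Since $\Abb$ is homogeneous of degree $2$,
$$
(g_+'-g_-')\,\Kbb^{-1}=2\pi\int_{\theta_-}^{\theta_+}(\alpha_1I-\alpha_2S_\phi)\,d\phi=2\pi(\alpha_1\Theta I-\alpha_2\sin\Theta\,S_{\bar\theta}).
$$
As $S_\phi^2=I$, it follows that
\beq\label{Kiso}
\Kbb=\frac{g_+'-g_-'}{2\pi}\,\frac{\alpha_1\Theta I+\alpha_2\sin\Theta\,S_{\bar\theta}}{\alpha_1^2\Theta^2-\alpha_2^2\sin^2\Theta}.
\eeq
In the left gap we have $\theta_-=0$, $\theta_+=\theta$, $g_+-g_-=f$ and $J=e_j/2$. The right gap contributes the same amount by symmetry. So $\Wcal$ is \eqref{Wj} with a cutoff function inserted. Removing the cutoff changes it by a bounded function, and by a smooth one under (S). This proves (i) and (ii).

In (iii) the function $H_j$ does not depend on $\Ge$, and the proof of Lemma \ref{lem:int} gives $\Wcal_j\equiv\pi H_j(-\Ge)/\sqrt\Ge$. By Taylor's formula, the integrand of $\Wcal_j$ is $M_j(1+\beta_j\theta^2+O(\theta^4))/(2f)$. Moreover,
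$$
\theta^2=\kappa_0z^2+O(z^4),\qquad\frac{dy}{dz}=\frac1{\sqrt{\kappa_0}}\Big(1-\frac{f^{(4)}(0)}{8\kappa_0^2}z^2+O(z^4)\Big).
$$
Hence $H_j(z^2)=M_j\kappa_0^{-1/2}(1-c_jz^2+O(z^4))$, which gives \eqref{three}.

For a disk, $y=r\sin\theta$ and $f=r(\cosh\eta-\cos\theta)$. Let $\Lambda(\theta)$ be the first quotient under the integral in \eqref{Wj}. It is odd, with a simple pole at $0$, so $\Lambda(\theta)\sin\theta=h(\cos\theta)$ with $h$ analytic near $1$. Replacing $h(\cos\theta)$ by $h(\cosh\eta)$ changes the integral below by a smooth function. Therefore
\beq\label{disk}
\int_{-L}^L\Lambda(\theta)\frac{f'}f\,dy=\int\frac{h(\cos\theta)\,d\theta}{\cosh\eta-\cos\theta}
\equiv h(\cosh\eta)\int_{-\pi}^{\pi}\frac{d\theta}{\cosh\eta-\cos\theta}=2\pi i\,\Lambda(i\eta).
\eeq
This is (iv). \qed

\begin{remark}
Kang and Yu \cite{KY} work in a translated cell, where the Dirichlet conditions are imposed on the lines through the centers of the inclusions. Theorem \ref{thm:general} applies to that problem too. There is one gap, with $\Theta=2\theta$, $\bar\theta=0$ and $J=e_j$, and \eqref{Kiso} gives the singular part
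$$
\frac1{2\pi}\int_{-L}^L\frac{f'/f}{2\alpha_1\theta+(-1)^j\alpha_2\sin2\theta}\,dy .
$$
So \eqref{three} holds with another $b_j$ and with $\beta_j$ replaced by $(2-M_j/M_{3-j})/3$. The two cell problems have the same leading term, but they must be distinguished at the present accuracy.

For a square array of disks at distance $\Ge$, the disks do not rotate in \eqref{network}, by symmetry. So $J=\xi\ell$ in the gap crossed by the lattice vector $\ell$, and the computation \eqref{disk} gives
$$
\Cbb_*\xi:\xi\equiv\frac{\xi_{11}^2+\xi_{22}^2}{2\alpha_1\eta-\alpha_2\sinh2\eta}+\frac{2\xi_{12}^2}{2\alpha_1\eta+\alpha_2\sinh2\eta}.
$$
\end{remark}

\subsection{Proof of Theorem \ref{thm:holes}}

Let $q_\tau$ be the quadratic form with $\cof\nabla^2q_\tau=\tau$. By Fourier series, the symmetric divergence free fields with mean $\tau$ are the fields $\sigma=\tau+\cof\nabla^2\phi$ with $\phi\in H^2(Y)$. Such a field vanishes in $D_i$ if and only if $\phi+q_\tau$ is affine there. So
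$$
\Sbb_*\tau:\tau=\Cbb^{-1}\tau:\tau+|Y|^{-1}\min_r\Ecal,\qquad\psi_i=r_i-q_\tau\ \text{ near }\ol{D_i},
$$
where $\Ecal$ is the energy with $m=2$ and the $r_i$ range over affine functions. As before, a linear change of variables reduces a moving lattice to a fixed one.

In the coordinates \eqref{graph} we have $\chi Q(u_3,u_3)=\Gd^{-4}U^\sharp$ for a profile $U$. Since $dx=\Gd\,dt$, its integral over the gap has the form $\int G\,\Gd^{-3}dy$. Proposition \ref{prop:main} and Lemma \ref{lem:int} give
\beq\label{fivehalves}
\Ecal\equiv\Ge^{-5/2}A(\Ge).
\eeq
The first assertion follows as in the proof of Theorem \ref{thm:exp}, with common constants in place of common translations.

Now consider the rectangular array. The minimizer $\phi$ is unique up to a constant, so it is periodic with respect to the original lattice, and it is even. Thus $\phi+q_\tau$ is constant in $D$, and we may take this constant to be $0$. The data are then known explicitly, and $\Sbb_*\tau:\tau$ itself has the form \eqref{fivehalves}. It remains to find its leading term.

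For an isotropic matrix, $Q(\phi,\phi)-|\nabla^2\phi|^2/E'$ is a constant multiple of $\det\nabla^2\phi$, whose integral over the torus is zero. With $\widetilde\phi=\phi+q_\tau$ we therefore have
$$
4L_1L_2\,\Sbb_*\tau:\tau=\frac1{E'}\min\int|\nabla^2\widetilde\phi|^2+O(1),
$$
the integral being over one cell. Move the origin to the middle of the gap, which becomes $\{|x|<f(y),\ |y|<L\}$. Then $\widetilde\phi=0$ in the left hole, and $\widetilde\phi=J=2L_1(\tau_{22}x-\tau_{12}y)$ in the right one. On each horizontal segment of the gap, $\int|\p_x^2\widetilde\phi|^2dx$ is minimized by the cubic
$$
\phi_0=J(0,y)(3t^2-2t^3)+(\p_xJ)\,f\,t^2,\qquad t=\frac{x+f}{2f}.
$$
This gives the lower bound
$$
\int|\nabla^2\widetilde\phi|^2\ge4L_1^2\int_{-L}^L\Big(\frac{\tau_{22}^2}{2f}+\frac{12\,\tau_{12}^2\,y^2}{(2f)^3}\Big)dy .
$$
For an upper bound we use $\phi_0$ near $y=0$, joined by a cutoff to a function with bounded second derivatives. Note that $|y|+|f'|\lesssim\sqrt f$. If $\tau_{12}=0$, then $|\nabla\p_y\phi_0|\lesssim f^{-1/2}$, and these derivatives contribute $O(1)$. In general $|\nabla\p_y\phi_0|\lesssim1/f$, and they contribute $O(\Ge^{-1/2})$. Finally,
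$$
\int_{-L}^L\frac{dy}{2f}=\frac{\pi+o(1)}{(\kappa_0\Ge)^{1/2}},\qquad\int_{-L}^L\frac{12y^2\,dy}{(2f)^3}=\frac{3\pi+o(1)}{2(\kappa_0\Ge)^{3/2}} .
$$
So the leading terms are as stated. It follows that $A$ in \eqref{fivehalves} is divisible by $\Ge^2$ in the first case and by $\Ge$ in the second. This gives $A_1$ and $A_2$. \qed

\subsection{Smooth cannot be replaced by analytic}

Let $d=3$ and let the matrix be isotropic. Let $D_1$ be the ball with radius $(1-\Ge)/2$ and center $\frac{1-\Ge}2e_1$, and let $D_2$ be the complement of the closed unit ball in a large box. Take $\psi_1=e_1\times X$ and $\psi_2=0$. The contact is nondegenerate, so $\Ecal=A(\Ge)\log\Ge+B(\Ge)$ with $A$ and $B$ smooth. We show that $A$ and $B$ cannot both be analytic at $0$, although all the data are.

The minimizer is azimuthal, divergence free and harmonic. So it coincides with the Stokes flow of viscosity $\mu$ found by Jeffery \cite{Jeffery}, and $\Ecal$ is the torque on $D_1$. For an inner sphere $\eta_1$ and an outer sphere $\eta_2$, in bispherical coordinates with foci at distance $2c$, this torque is
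$$
8\pi\mu c^3\sum_{n\ge0}\sinh^{-3}\big(\eta_1+n(\eta_1-\eta_2)\big).
$$
Here $\eta_1=2\eta$, $\eta_2=\eta$ and $c=\sinh\eta$, where $\cosh\eta=1/(1-\Ge)$. Thus
$$
\Ecal=8\pi\mu\sinh^3\eta\sum_{n\ge2}\sinh^{-3}(n\eta).
$$
The right side is holomorphic for $\operatorname{Re}\eta>0$. If $A$ and $B$ were analytic, it would stay bounded near every point $2\pi i/k$ with $k$ large. Let $k\ge3$ be odd and let $\eta=s+2\pi i/k$ with $s\downarrow0$. The terms in which $k$ divides $n$ are positive and add up to at least $\sinh^{-3}(ks)$. The other terms add up to $O(1/s)$. So the series is unbounded, which is a contradiction.

We do not know whether the smooth part in Theorem \ref{thm:FK}(iv) is analytic.

\end{document}
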